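\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\g}{\mathbf{g}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}

\allowdisplaybreaks

\title{Time-Invariant Convolutional Codes\\ That Meet the Costello Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A time-invariant convolutional code of rate $1/c$ encodes a message by multiplying it by $c$ fixed binary polynomials. Costello's 1974 lower bound on the free distance requires the polynomials to change with time, and it is an old question whether fixed ones can do as well. We prove that they can for every $c \geq 3$, and that almost every choice of irreducible polynomials works. The proof combines the windows of shift register sequences, Fourier analysis, and Weil's bound for character sums. For $c=2$ we do not reach Costello's constant $0.393$, but we raise the constant for fixed codes from $0.22$ to $0.33$. We close with a table of bounds and some open questions.
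\end{abstract}

\section{Introduction} \label{section:introduction}

A binary convolutional code of rate $1/c$ and constraint length $k$ is given by a tuple $\g=(g_1,\ldots,g_c)$ of polynomials in $\F[x]$ of degree less than $k$, with no factor common to all of them. The encoder slides a window of $k$ bits along the message and emits the same $c$ parity bits of the window at every step. In algebraic terms, it sends the message $u \in \F[x]$ to $(ug_1,\ldots,ug_c)$. Such a code is called {\it time-invariant}, or {\it fixed}. Writing $|v|$ for the number of nonzero coefficients of $v$, we define its {\it free distance} as
$$
d(\g) = \min_{u \neq 0} \; \sum_{i=1}^c |ug_i|.
$$

\noindent Question: Let $D(k,c)$ be the largest free distance of a time-invariant code of rate $1/c$ and constraint length $k$. For fixed $c$, how large is $D(k,c)$ as $k \rightarrow \infty$?

\medskip

For example, the code $(1+x^2,1+x+x^2)$ has free distance $5$, attained by the message $u=1$. Averaging over all messages of degree less than $\sqrt{k}$ shows that $D(k,c) \leq (1/2+o(1))ck$.

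The benchmark for lower bounds is due to Costello \cite{Cos74}. He showed that, if the parity checks may be redrawn at every step, then there are codes of rate $R$ whose free distance, divided by the number of output bits in one constraint length, is asymptotically at least
$$
\delta(R) = \frac{R}{-\log (2^{1-R}-1)}.
$$
(Logarithms are to base $2$, and $h$ will denote the binary entropy function.) This is the counterpart of the Gilbert--Varshamov bound for convolutional codes. The codes in common use are time-invariant, however, and whether these attain $\delta(R)$ is a long-standing problem; see \cite{CSZ92,JZ15}. The known positive answers concern encoders that read at least two message bits per step. They are due to Zigangirov \cite{Zig86}, Zigangirov and Massey \cite{ZM87}, and Chepyzhov, Smeets and Zigangirov \cite{CSZ92}, the last of these for rate $2/4$. For the single-input codes defined above, we know of no $c$ for which the problem was settled. The best bound we are aware of is Neumann's \cite{Neu68} (see also \cite{Cos74}). Its constant is $2h^{-1}(1/2)=0.220\ldots$ for $c=2$ and $\delta(2/c)$ for $c \geq 3$, which is always less than $\delta(1/c)$.

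The obstacle is a shortage of randomness. A message of degree $\ell$ produces $c(k+\ell)$ output bits. These are independent in a random time-varying code, but a random fixed code has only $ck$ random bits with which to produce them. We show that this shortage costs nothing when $c \geq 3$. Let $\G$ be the set of $c$-tuples of distinct irreducible polynomials of degree $k-1$, and put $\delta_c=\delta(1/c)$.

\begin{theorem} \label{mainthm} Let $c \geq 3$ and $\delta<\delta_c$. Then $d(\g) > \delta c k$ for all $\g \in \G$ outside a fraction that is exponentially small in $k$. In particular,
$$
D(k,c) \geq \left( \frac{1}{-\log(2^{1-1/c}-1)} - o(1) \right) k.
$$
\end{theorem}

At rate $1/2$ our result falls short of $\delta_2=0.393\ldots$, and that case remains open.

\begin{theorem} \label{half} Let $c=2$. Then $d(\g) > 0.33 \cdot 2k$ for all $\g \in \G$ outside a fraction that is exponentially small in $k$.
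\end{theorem}

Our treatment of short codewords resembles the idea behind the de Bruijn covering codes of Chung and Cooper \cite{CC04}. Each window of a linear recurring sequence is an isomorphic image of the data that define the sequence, so an average over those data makes the windows behave like random words. The cases left over are then handled by other means. Here the recurring sequences are the parity checks on the multiples of a message $u$, and we average over the recurrence itself. Three ingredients are borrowed. The use of Fourier analysis and the spacing of Farey fractions to study divisors of biased random polynomials is found in \cite{BKK23}. Counting the irreducible divisors of a light word goes back to Kasami \cite{Kas69}. Weil's theorem was used to bound the eigenvalues of multiplicative Cayley graphs by Chung \cite{Chu89}.

Section \ref{section:preliminaries} sets up notation and proves a moment estimate for shift register sequences. In Section \ref{section:mainresult} we rule out light codewords that are short or long, which proves Theorem \ref{mainthm} for $c \geq 5$. Section \ref{section:spectral} treats the intermediate lengths that remain when $c \leq 4$, and Section \ref{section:bounds} contains the arithmetic that completes both proofs. Open questions are collected in Section \ref{section:remarks}.

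\section{Preliminaries} \label{section:preliminaries}

Throughout, $c \geq 2$ and $0<\delta<1/2$ are fixed and $k$ is large. We identify polynomials of degree less than $n$ with words in $\F^n$. Put $\phi(s)=\log(1+2^{-s})$. We use the standard estimates
\begin{equation} \label{binom}
\binom{N}{w} \leq 2^{N\phi(s)+sw} \quad (s \geq 0), \qquad \sum_{i \leq w} \binom{N}{i} \leq 2^{Nh(w/N)} \quad (w \leq N/2).
\end{equation}

Let $\I$ be the set of irreducible polynomials of degree $k-1$. Then $|\I| = 2^{k-o(k)}$ and $|\G|=2^{ck-o(k)}$. Call a subset of $\G$ {\it negligible} if it has at most $2^{(c-\gamma)k}$ elements, for some constant $\gamma>0$ and all large $k$. A negligible set is an exponentially small fraction of $\G$.

Say that $\g \in \G$ is {\it $n$-bad} if there is a polynomial $u$ of degree $n-k$, with $u(0)=1$, such that $\sum_i |ug_i| \leq \delta ck$. Each $ug_i$ is then a word of length $n$ that begins and ends with a $1$. Multiplying a message by $x$ does not change any weight, so $d(\g) \leq \delta ck$ exactly when $\g$ is $n$-bad for some $n \geq k$. Reversing the order of coefficients permutes $\I$, preserves weights, and commutes with multiplication. At the cost of a factor $2$ in any count, we may therefore choose which end of a codeword is its beginning.

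For a polynomial $f=\sum_j f_jx^j$ of degree $L$ with $f(0)=1$, let $S(f)$ be the space of infinite binary sequences $s=(s_0,s_1,\ldots)$ satisfying
$$
\sum_{j} f_j s_{i+j}=0 \quad \textrm{for all } i \geq 0.
$$
These are the outputs of the shift register with feedback $f$. The polynomials that annihilate a given sequence in this way form an ideal, whose generator is the {\it minimal polynomial} of the sequence. Let $S^*(f)$ be the set of sequences with minimal polynomial $f$. Then $S(u)$ is the disjoint union of the sets $S^*(f)$ over the divisors $f$ of $u$. The following facts are classical (see \cite{Mas69}).

\begin{prop} \label{windows} Let $L \geq 0$.
\begin{enumerate}
\item If $\deg f=L$ and $f(0)=1$, then any window of $L$ consecutive terms gives an isomorphism from $S(f)$ to $\F^L$.
\item Among all sequences whose minimal polynomial has degree $L$, each is determined by its first $2L$ terms.
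\end{enumerate}
\end{prop}
\begin{proof} The first and last coefficients of $f$ are $1$, so the recurrence can be run in both directions from an arbitrary window. This gives the first claim. For the second, let $s$ and $s'$ have minimal polynomials $f$ and $f'$ of degree $L$. Then $s-s'$ is annihilated by $ff'$, which has degree $2L$, so it vanishes if its first $2L$ terms do.
\end{proof}

Fix $0<\beta<1$ and a length $n$, and write $|s|_n$ for the weight of $(s_0,\ldots,s_{n-1})$. Define
$$
X_u=\sum_{s \in S(u)} \beta^{|s|_n}, \qquad Y_f=\sum_{s \in S^*(f)} \beta^{|s|_n},
$$
so that $X_u=\sum_{f \mid u} Y_f$. In sums over $f$ or $u$, the constant term is always $1$.

\begin{lemma} \label{ybounds} Let $L \leq n$ and $j=\max(0,2L-n)$. Then
$$
\max_{\deg f=L} Y_f \leq (1+\beta^2)^{L-j}(1+\beta)^j \quad \textrm{and} \quad \sum_{\deg f=L} Y_f \leq 2^j(1+\beta)^{2L-j}.
$$
\end{lemma}
\begin{proof} The windows $[0,L)$ and $[n-L,n)$ overlap in $j$ positions. Let $w_0$ be the weight of $s$ on the overlap, and let $w_1$ and $w_2$ be its weights on the rest of the first and second window. Then $|s|_n \geq w_0+w_1+w_2$, so the Cauchy--Schwarz inequality gives
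$$
Y_f^2 \leq \sum_{s \in S(f)} \beta^{2w_1+w_0} \sum_{s \in S(f)} \beta^{2w_2+w_0}.
$$
By the first part of Proposition \ref{windows}, each of these sums equals $(1+\beta^2)^{L-j}(1+\beta)^j$.

For the second bound, note that $2L-j=\min(2L,n)$. By the second part of Proposition \ref{windows}, each word of length $2L-j$ is the beginning of at most $2^j$ sequences with a minimal polynomial of degree $L$. The sets $S^*(f)$ are disjoint, and the sum of $\beta^{|v|}$ over all words $v$ of length $2L-j$ is $(1+\beta)^{2L-j}$.
\end{proof}

We always have $X_u \geq 1$, because of the zero sequence. The next lemma says that, on average and on an exponential scale, the other sequences add nothing. Put
$$
\kappa=\log\left[(1+\beta)^2(1+\beta^2)^{c-1}\right].
$$

\begin{lemma} \label{moment} Suppose that $(1+\beta)^c \leq 2$ and $\kappa \leq 1$. Then, uniformly for $k \leq n \leq (3-\kappa)k$ and $\ell=n-k$,
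$$
\sum_{\deg u=\ell} X_u^c \leq 2^{\ell+o(k)}.
$$
\end{lemma}
\begin{proof} There are at most $2^{b+1}$ irreducible polynomials of degree at most $b$, and $u$ has at most $\ell/b$ irreducible factors of larger degree. So $u$ has at most $(\ell+1)^{2^{b+1}}2^{\ell/b}$ divisors, which is $2^{o(k)}$ if we take $b=\lfloor \frac{1}{2}\log k \rfloor$. Hence $X_u^c \leq 2^{o(k)}\sum_{f \mid u}Y_f^c$. A polynomial of degree $L$ divides at most $2^{\ell-L}$ polynomials of degree $\ell$, so
$$
\sum_{\deg u=\ell} X_u^c \leq 2^{o(k)} \sum_{L=0}^{\ell} 2^{\ell-L} \sum_{\deg f=L} Y_f^c.
$$
It is enough to show that the inner sum is at most $2^L$. By Lemma \ref{ybounds},
\begin{align*}
\sum_{\deg f=L} Y_f^c &\leq \left[(1+\beta^2)^{L-j}(1+\beta)^j\right]^{c-1} 2^j(1+\beta)^{2L-j} \\
&= 2^{\kappa(L-j)} \left[2(1+\beta)^c\right]^j \; \leq \; 2^{\kappa(L-j)+2j}.
\end{align*}
This is at most $2^L$ provided that $j \leq (1-\kappa)(L-j)$, which is clear if $j=0$. If $j>0$, then $L-j=n-L \geq k$, while $j \leq 2\ell-n=n-2k \leq (1-\kappa)k$.
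\end{proof}

\section{The Main Result} \label{section:mainresult}

We begin with short codewords. It is here that Costello's constant appears.

\begin{prop} \label{short} If $c \geq 3$ and $\delta<\delta_c$, then the tuples that are $n$-bad for some $n \leq 2.14k$ form a negligible set. If $c=2$ and $\delta=0.33$, then the same holds for $n \leq 2k$.
\end{prop}
\begin{proof} Fix $n$, let $\ell=n-k$, and put $z=(1-\beta)/(1+\beta)$. For $v \in \F^n$, expanding a product over the coordinates gives
$$
z^{|v|}=(1+\beta)^{-n}\sum_{s \in \F^n} \beta^{|s|}(-1)^{s \cdot v}.
$$
Let $u$ have degree $\ell$ and constant term $1$, and let $g$ be uniform among {\it all} polynomials of degree less than $k$. Then $ug$ is uniform on the span of $u,xu,\ldots,x^{k-1}u$. The words orthogonal to this span are exactly the initial segments of length $n$ of the sequences in $S(u)$. Therefore
$$
\textrm{E}\left[z^{|ug|}\right]=(1+\beta)^{-n}X_u.
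$$
Take $c$ independent copies of $g$, apply Markov's inequality, and sum over $u$. Whenever Lemma \ref{moment} applies, we find that the number of $n$-bad tuples is at most
\begin{equation} \label{firstmoment}
2^{ck} z^{-\delta ck}(1+\beta)^{-cn} \sum_{\deg u=\ell} X_u^c \; \leq \; 2^{ck} \cdot z^{-\delta ck}(1+\beta)^{-cn}\, 2^{\ell+o(k)}.
\end{equation}

For $c \geq 3$, choose $\beta=2^{1/c}-1$. If $c=3$, then $\kappa=\frac{2}{3}+2\log(1+\beta^2)=0.8552\ldots$. If $c \geq 4$, then $\beta \leq 1/c$, so
$$
\kappa \leq \frac{2}{c}+\frac{c-1}{c^2 \ln 2}<0.78.
$$
In both cases $3-\kappa>2.14$, and Lemma \ref{moment} applies. We have $(1+\beta)^{c}=2$ and $z=2^{1-1/c}-1$, so $z^{-\delta_c c}=2$. The bound (\ref{firstmoment}) is thus $2^{ck-(1-\delta/\delta_c)k+o(k)}$.

For $c=2$, choose $\beta=1/3$, so that $z=1/2$ and $2^\kappa=160/81<2$. Lemma \ref{moment} applies for $\ell \leq k$, and in this range
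$$
0.66k+\ell-2(k+\ell)\log \tfrac{4}{3} \leq \left(1.66-4\log \tfrac{4}{3}\right)k<-0.0001k,
$$
because $4\log\frac{4}{3}=1.66015\ldots$. In either case, summing over the $O(k)$ values of $n$ finishes the proof.
\end{proof}

A long codeword of small weight has a light end, and that end nearly determines the code. For $1 \leq \alpha \leq 2$, define
$$
E_0(\alpha)=2-\alpha+(2\alpha+c-2)\, h\!\left(\frac{c\delta}{2(2\alpha+c-2)}\right).
$$

\begin{prop} \label{long} If $1 \leq \alpha \leq 2$ and $E_0(\alpha)<c$, then the tuples that are $n$-bad for some $n \geq 2\alpha k$ form a negligible set.
\end{prop}
\begin{proof} Put $a=\lfloor \alpha k \rfloor$, and let $u$ witness that $\g$ is $n$-bad. The first $a$ and the last $a$ positions are disjoint. After reversal if necessary, the residues $v_i=ug_i \bmod x^a$ therefore have total weight at most $\delta ck/2$. Record the following data:
\begin{enumerate}
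\item the words $v_1$ and $v_2$, and the words $v_i \bmod x^k$ for $i \geq 3$;
\item the coefficients of $x^a,\ldots,x^{2k-1}$ in the power series $g_2/g_1$.
\end{enumerate}
The first item is a string of $2a+(c-2)k$ bits, of weight at most $\delta ck/2$. By (\ref{binom}), there are at most $2^{E_0(\alpha)k+o(k)}$ possible records.

We claim that the record determines $\g$. Since $g_2/g_1 \equiv v_2/v_1 \pmod{x^a}$, it determines $g_2/g_1$ modulo $x^{2k}$. If another pair $(g_1',g_2')$ gives the same residue, then $g_2g_1'-g_2'g_1$ is divisible by $x^{2k}$ and has degree less than $2k$, so it is zero. As $g_1$ and $g_2$ are distinct irreducibles, the two pairs are equal. Finally, $u \equiv v_1/g_1$ and $g_i \equiv v_i/u$ modulo $x^k$, which recovers the remaining $g_i$.
\end{proof}

When $c$ is large enough, these two propositions cover every length.

\begin{proof}[Proof of Theorem \ref{mainthm} for $c \geq 5$] With $\beta=2^{1/c}-1$ we have
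$$
\delta_c=\frac{\log(1+\beta)}{\log(1+\beta)-\log(1-\beta)}<\frac{1}{2},
$$
since $(1+\beta)(1-\beta)<1$. Proposition \ref{short} deals with $n \leq 2k$. Proposition \ref{long}, with $\alpha=1$, deals with $n \geq 2k$ as soon as $h(\delta/2)<1-1/c$. For $c \geq 6$, this holds because $h(1/4)<0.812<5/6$. For $c=5$, it holds because $\delta_5<0.463$ and $h(0.2315)<0.781<4/5$.
\end{proof}

\section{A Spectral Estimate} \label{section:spectral}

For $c \leq 4$, a range of lengths is left between Propositions \ref{short} and \ref{long}. To bridge it, we show that multiplication by the elements of $\I$ mixes the first half of a word almost as well as a random map would.

Let $k \leq a \leq 2k$, and let $U$ be the group of units of $\F[x]/(x^a)$, which has order $2^{a-1}$. We regard $\I$ as a subset of $U$. We need the following consequence of the Riemann hypothesis for curves; see \cite[Chapters 4 and 9]{Ros02}.

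\begin{theorem}[Weil] \label{weil} Let $\chi$ be a nontrivial character of $U$, extended by zero to the multiples of $x$. Let $\Lambda(f)=\deg P$ if $f$ is a positive power of an irreducible $P$, and let $\Lambda(f)=0$ otherwise. Then, for every $m \geq 1$,
$$
\Big| \sum_{\deg f=m} \Lambda(f)\chi(f) \Big| \leq (a-1)2^{m/2}.
$$
\end{theorem}

For $A \subset U$ and $p \in U$, let $r_A(p)$ be the number of $g \in \I$ with $pg \in A$. Its mean over $p$ is $\bar{r}_A=|\I||A|/|U| \leq 2^{k-a}|A|$.

\begin{lemma} \label{variance} For every $A \subset U$,
$$
\sum_{p \in U} (r_A(p)-\bar{r}_A)^2 \leq 9 \cdot 2^k |A|.
$$
\end{lemma}
\begin{proof} Apply Theorem \ref{weil} with $m=k-1$. The proper prime powers contribute at most $\sum_{i \leq m/2}2^i<2^{m/2+1}$. Hence every nontrivial $\chi$ satisfies
$$
\Big|\sum_{g \in \I}\chi(g)\Big| \leq \frac{a+1}{k-1}\,2^{(k-1)/2} \leq 3 \cdot 2^{k/2}.
$$
By Parseval's identity, the sum in the statement equals
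$$
\frac{1}{|U|}\sum_{\chi \neq 1} \Big|\sum_{g \in \I}\chi(g)\Big|^2 \Big|\sum_{v \in A}\chi(v)\Big|^2.
$$
Since $\sum_\chi |\sum_{v \in A}\chi(v)|^2=|U||A|$, the lemma follows.
\end{proof}

We now split the messages according to whether $r_A$ is close to its mean. The two cases lead to the exponents
\begin{align*}
E_1(t) &= (c+1)\delta+(c-1)(1-t)+(c+1)\,t\,\phi(2), \\
E_2(t) &= (c+1)\delta+\frac{1}{2}+\Big(c-\frac{1}{2}\Big)\phi\Big(\frac{4c}{2c-1}\Big)+(t-1)\phi(2c)+\frac{t}{2}\,\phi(4).
\end{align*}
Clearly $E_2$ is increasing in $t$. As $\phi(2)<1/3$, the function $E_1$ is decreasing.

\begin{prop} \label{middle} Let $2 \leq \nu \leq 2\alpha \leq 4$. If $E_1(\nu/2)<c$ and $E_2(\alpha)<c$, then the tuples that are $n$-bad for some $n$ with $\nu k \leq n \leq 2\alpha k$ form a negligible set.
\end{prop}
\begin{proof} Fix $n$, and put $t=n/(2k)$ and $a=\lfloor n/2 \rfloor$. Then $k \leq a \leq 2k$, and both $a$ and $n-a$ are $tk+O(1)$. Define the {\it type} of a word of length $n$ to be the triple $\tau=(w,w',w'')$ of its weights on the intervals $[0,k)$, $[k,a)$ and $[a,n)$. Define the {\it cost} of this type to be
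$$
\|\tau\|=2c(w+w')+2w''.
$$

Let $u$ witness that $\g$ is $n$-bad, and let $\tau_i$ be the type of $ug_i$. After reversal if necessary, the words $ug_i$ have total weight at most $\delta ck/2$ on $[0,a)$. Consequently,
\begin{equation} \label{cost}
\sum_{i=1}^c \|\tau_i\| \leq 2\delta ck+(2c-2)\frac{\delta ck}{2}=c(c+1)\delta k.
\end{equation}
There are only $k^{O(1)}$ choices of $n$ and $\tau_1,\ldots,\tau_c$, so we may fix them.

For a type $\tau$ and $p \in U$, let $N_\tau(p)$ be the number of $g \in \I$ for which $ug$ has type $\tau$ for some $u$ of degree $n-k$ with $u \equiv p \pmod{x^a}$. By H\"older's inequality, the number of tuples under consideration is at most
\begin{equation} \label{holder}
\sum_{p \in U} \prod_{i=1}^c N_{\tau_i}(p) \leq \prod_{i=1}^c \Big(\sum_{p \in U} N_{\tau_i}(p)^c\Big)^{1/c}.
\end{equation}

Fix $\tau=(w,w',w'')$ and write $N=N_\tau$. Let $A \subset U$ consist of the units of weight $w$ on $[0,k)$ and weight $w'$ on $[k,a)$, so that $|A| \leq \binom{k}{w}\binom{a-k}{w'}$. We have three bounds:
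\begin{equation} \label{three}
N(p) \leq r_A(p), \qquad N(p) \leq \binom{k}{w}, \qquad \sum_{p \in U} N(p) \leq 5|A|\binom{n-a}{w''}.
\end{equation}
The first is immediate. The second holds because $g \mapsto pg \bmod x^k$ is injective on $\I$. For the third, note that the sum is at most the number of pairs $(u,g)$ with $u(0)=1$ and $ug$ of type $\tau$. There are at most $|A|\binom{n-a}{w''}$ possible products $ug$. Each has degree less than $4k$, and so has at most five divisors in $\I$.

Let $U_1$ be the set of $p$ with $r_A(p) \leq 2\bar{r}_A$, and let $U_2=U \setminus U_1$. On $U_1$, the first and third bounds in (\ref{three}) give
$$
\sum_{p \in U_1} N(p)^c \leq 5\,(2\bar{r}_A)^{c-1}|A|\binom{n-a}{w''} \leq 5 \cdot 2^{(c-1)(k-a+1)}|A|^c\binom{n-a}{w''}.
$$
Estimating all three binomial coefficients by (\ref{binom}) with $s=2$, we obtain
\begin{equation} \label{typical}
\log \sum_{p \in U_1} N(p)^c \leq \big(E_1(t)-(c+1)\delta\big)k+\|\tau\|+O(1).
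\end{equation}

On $U_2$ we have $N(p) \leq 2(r_A(p)-\bar{r}_A)$, so Lemma \ref{variance} shows that $\sum_{p \in U_2}N(p)^2 \leq 36 \cdot 2^k|A|$. By (\ref{three}) and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{p \in U_2} N(p)^c &\leq \binom{k}{w}^{c-3/2} \Big(\sum_{p \in U_2} N(p)\Big)^{1/2} \Big(\sum_{p \in U_2} N(p)^2\Big)^{1/2} \\
&\leq 14 \cdot 2^{k/2}\binom{k}{w}^{c-1/2}\binom{a-k}{w'}\binom{n-a}{w''}^{1/2}.
\end{align*}
This time we apply (\ref{binom}) to the three binomial coefficients with $s=4c/(2c-1)$, $s=2c$ and $s=4$, respectively. The result is
\begin{equation} \label{atypical}
\log \sum_{p \in U_2} N(p)^c \leq \big(E_2(t)-(c+1)\delta\big)k+\|\tau\|+O(1).
\end{equation}

Substitute (\ref{typical}) and (\ref{atypical}) into (\ref{holder}), and use (\ref{cost}). The logarithm of the number of tuples is then at most $\max(E_1(t),E_2(t))k+O(1)$. Since $\nu/2 \leq t \leq \alpha$, this maximum is at most $\max(E_1(\nu/2),E_2(\alpha))$, which is less than $c$.
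\end{proof}

\section{Numerical Bounds} \label{section:bounds}

It remains to choose $\nu$ and $\alpha$ for $c=2,3,4$. Table \ref{tab:parameters} lists our choices and the resulting exponents, rounded upward. Its entries can be checked from the following values, which are correct to five places:
$$
\begin{array}{lll}
\phi(2)=0.32193, & \phi(16/7)=0.26913, & \phi(12/5)=0.25031, \\
\phi(8/3)=0.21100, & \phi(4)=0.08746, & \phi(6)=0.02237, \\
\phi(8)=0.00562, & h(0.103125)=0.47882, & h(0.1305)=0.55881, \\
h(0.151)=0.61234. & &
\end{array}
$$

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|c|} \hline
$c$ & $\delta$ & $\nu$ & $\alpha$ & $E_0(\alpha)$ & $E_1(\nu/2)$ & $E_2(\alpha)$ \\
\hline \hline
2 & 0.330 & 2 & 1.6 & 1.933 & 1.956 & 1.929 \\ \hline
3 & 0.435 & 2.14 & 2 & 2.795 & 2.978 & 2.976 \\ \hline
4 & 0.453 & 2 & 2 & 3.675 & 3.875 & 3.801 \\ \hline
\end{tabular}
\caption{Parameters for Propositions \ref{long} and \ref{middle}} \label{tab:parameters}
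\end{center}
\end{table}

\begin{proof}[Proof of Theorem \ref{mainthm} for $c=3,4$, and of Theorem \ref{half}] Take $\nu$ and $\alpha$ from the row of Table \ref{tab:parameters} for $c$. Proposition \ref{short} shows that the tuples that are $n$-bad for some $n \leq \nu k$ form a negligible set. For larger $n$ we may replace $\delta$ by the value in the table. Indeed, $\delta_3=0.4342\ldots$ and $\delta_4=0.4524\ldots$ lie below those values, and raising $\delta$ only creates more bad tuples. All three exponents in the row are less than $c$. Hence Proposition \ref{middle} covers $\nu k \leq n \leq 2\alpha k$, and Proposition \ref{long} covers $n \geq 2\alpha k$. A union of three negligible sets is negligible, which completes the proof.
\end{proof}

Table \ref{tab:comparison} compares the lower bounds on $\liminf_k D(k,c)/(ck)$ with Costello's bound for time-varying codes, to three decimal places.

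\begin{table}[!ht]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|} \hline
$c$ & 2 & 3 & 4 & 5 & 6 \\
\hline \hline
Fixed codes, Neumann & 0.220 & 0.343 & 0.393 & 0.419 & 0.434 \\ \hline
Fixed codes, this paper & 0.330 & 0.434 & 0.452 & 0.463 & 0.469 \\ \hline
Time-varying codes, Costello & 0.393 & 0.434 & 0.452 & 0.463 & 0.469 \\ \hline
\end{tabular}
\caption{Relative free distance at rate $1/c$} \label{tab:comparison}
\end{center}
\end{table}

\section{Remarks and Further Questions} \label{section:remarks}

The main question left open is whether Theorem \ref{mainthm} holds for $c=2$. Our argument fails there in two places. Costello's constant calls for $\beta=\sqrt{2}-1$, which gives $\kappa>1$, so Lemma \ref{moment} is not available. Moreover, $E_1(1)>2$ when $\delta=\delta_2$, so Proposition \ref{middle} does not reach codewords of length $2k$. One would like a sharp estimate for the probability that two independent polynomials with biased coefficients share a factor of half their degree or more.

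We have considered only binary codes with one input. It would be interesting to have a single argument for all rates $b/c$ and all finite fields. Time invariance also raises a companion problem for the error exponent, where the bounds of Shulman and Feder \cite{SF00} approach the time-varying exponent as the number of inputs grows. Can the estimates above improve their result for one input?

Finally, Theorem \ref{mainthm} gives a fast randomized construction: draw $c$ irreducible polynomials of degree $k-1$. We do not know how to certify the outcome in polynomial time, nor how to write down a single sequence of fixed codes that meets the Costello bound.

\end{document}
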